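\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\title{A short proof of the Frankl--Kupavskii diversity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frankl and Kupavskii showed, with sharp bounds, that two large cross-intersecting families have small diversity and share their most popular element. We give a short proof of this theorem for the whole range of parameters. The only result used without proof is Lov\'asz's form of the Kruskal--Katona theorem. We also show that their stability theorem for shadows follows by a direct reduction.
\end{abstract}
\maketitle

\section{Introduction and main results}

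The {\it degree} of an element in a family $\ff\subset 2^{[n]}$ is the number of members containing it, and the {\it diversity} $\gamma(\ff)$ is $|\ff|$ minus the largest degree. Two families are {\it cross-intersecting} if each member of one meets each member of the other. For real $z$, the symbol $\binom zk$ always denotes the polynomial $z(z-1)\cdots(z-k+1)/k!$.

The Erd\H os--Ko--Rado theorem \cite{EKR} bounds the size of an intersecting family of $k$-sets, and Hilton and Milner \cite{HM} improved the bound for families of positive diversity. Frankl \cite{Fra} found the trade-off between size and maximum degree, which Kupavskii and Zakharov \cite{KZ} strengthened and expressed through diversity. Our subject is the extension of these results to two families.

\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thmmain}
Let $a,b,n$ be positive integers with $n\ge a+b$, and let $u,v$ be real numbers with $3\le u<a+1$ and $3\le v<b+1$. Let $\aaa\subset\binom{[n]}a$ and $\bb\subset\binom{[n]}b$ be cross-intersecting families such that
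\begin{align}
|\aaa|&\ge\binom{n-1}{a-1}-\binom{n-v-1}{a-1}+\binom{n-u-1}{n-a-1},\label{eqA}\\
|\bb|&\ge\binom{n-1}{b-1}-\binom{n-u-1}{b-1}+\binom{n-v-1}{n-b-1},\label{eqB}
\end{align}
where \eqref{eqA} or \eqref{eqB} is strict. Then
$$\gamma(\aaa)<\binom{n-u-1}{n-a-1}\qquad\text{and}\qquad\gamma(\bb)<\binom{n-v-1}{n-b-1}.$$
Furthermore, each family has exactly one element of largest degree, and these two elements coincide.
\end{thm}

In \cite{FK} the theorem is stated for $3\le u\le a$, $3\le v\le b$, and is shown to be sharp for integer $u,v$. The slightly wider range above costs nothing and is useful in Section~\ref{seckk}. Huang and Kupavskii \cite{HK} recently obtained a structural refinement using a more elaborate kind of shift, and Wen and Lv \cite{WL} proved a cross $t$-intersecting analogue for $t\ge2$ and large $n$.

We give a simpler proof of Theorem~\ref{thmmain}. The general plan comes from \cite{KZ} and \cite{FK}, and a similar one was used by Keevash and Long \cite{KL}: a certain interval of diversities is impossible, and one pushes the families towards lexicographic segments without jumping over that interval. In \cite{FK} this plan requires a three-part analytic lemma, a correlation inequality for shifted families, a study of the shifts that lose too much diversity, and a separate treatment of large maximum degree. We replace all of these by two observations.

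The first is that the impossible interval comes from comparing two chords of a concave function. The second concerns an ordinary shift $i\leftarrow j$, the only kind that might jump over the interval. If it does, then few sets avoid both $i$ and $j$, and this alone makes every shift on $[n]\setminus\{i,j\}$ harmless. After those shifts the links of $i$ and $j$ are nested, so the shift $i\leftarrow j$ at most exchanges two degrees. The device of continuing to shift outside an obstructing pair goes back to Frankl and F\"uredi \cite{FF} and is also used in \cite{FK}. The difference here is that we continue with Daykin's shifts until the links are nested.

The second theorem concerns shadows. For a family $\ff$ of $k$-sets, let $\partial^l\ff$ consist of all $l$-subsets of its members, and put $\partial\ff:=\partial^{k-1}\ff$. Let $\gamma_{KK}(\ff,n)$ be the minimum, over all $n$-sets $X$, of the number of members of $\ff$ not contained in $X$.

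\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thmshadow}
Let $n>k\ge3$, and let $x,y$ be real numbers with $k-2<x\le n-3$ and $n-k\le y\le n-3$. If a finite family $\ff$ of $k$-sets satisfies $|\ff|\ge\binom nk-\binom y{n-k}+\binom x{k-1}$ and $\gamma_{KK}(\ff,n)\ge\binom x{k-1}$, then
\begin{equation}\label{eqshadow}
|\partial\ff|\ge\binom n{k-1}-\binom y{n-k+1}+\binom x{k-2}.
\end{equation}
\end{thm}

In \cite{FK} this is stated for $x\ge k-1$ and needs a second shifting analysis, comparable to the first.\footnote{We refer throughout to the arXiv version of November 2018. It sets $\binom zk=0$ for $z<k$, which makes no difference to its statement of Theorem~\ref{thmmain}. In \eqref{eqshadow}, however, the polynomial reading is necessary. For $n=7$, $k=4$, $x=y=3.9$, take the $4$-subsets of $[7]$ not containing $\{5,6,7\}$ and the sets $S\cup\{8\}$ with $S\in\binom{[4]}3$. The hypotheses hold, and the shadow has $40<\binom73+\binom{3.9}2$ members.} We reduce it to Theorem~\ref{thmmain}.

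Section~\ref{sectools} contains the tools. Theorem~\ref{thmmain} is proved in Section~\ref{secmain} and Theorem~\ref{thmshadow} in Section~\ref{seckk}.

\section{Shadows and shifts}\label{sectools}

We write $\ff(i):=\{F\setminus\{i\}: i\in F\in\ff\}$ and $\ff(\bar i):=\{F\in\ff: i\notin F\}$. Applying these operations in succession defines $\ff(i\bar j)$, $\ff(\bar ij)$ and $\ff(\bar i\bar j)$.

Let $k\ge l\ge1$ be integers. As $z$ runs over $[k-1,\infty)$, the value $\binom zk$ increases from $0$ to $\infty$. We may therefore define a continuous function $\varphi_{k,l}$ on $[0,\infty)$ by
$$\varphi_{k,l}\left(\binom zk\right):=\binom zl,\qquad z\ge k-1.$$
Lov\'asz's form of the Kruskal--Katona theorem then reads as follows.

\begin{thm}[\cite{Kr,Ka,Lov}]\label{thmkk}
Every non-empty finite family $\ff$ of $k$-sets satisfies $|\partial^l\ff|\ge\varphi_{k,l}(|\ff|)$.
\end{thm}

We need just one elementary property of this function, for which no novelty is claimed.

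\begin{lem}\label{lemconc}
The function $\varphi_{k,l}$ is increasing and concave.
\end{lem}
\begin{proof}
Write $f(z):=\binom zl$ and $\binom zk=f(z)g(z)$, where $g(z)=\frac{l!}{k!}\prod_{j=l}^{k-1}(z-j)$. For $z>k-1$, the derivative of $\varphi_{k,l}$ at $\binom zk$ is the reciprocal of
$$\frac{(fg)'(z)}{f'(z)}=g(z)+g'(z)\Big(\sum_{j=0}^{l-1}\frac1{z-j}\Big)^{-1}.$$
The three functions on the right, namely $g$, $g'$ and the inverted sum, are non-negative and non-decreasing, and $g>0$. So the derivative is positive and non-increasing.
\end{proof}

A set $F$ precedes a set $G$ of the same size in the {\it lexicographic order} if the least element of their symmetric difference lies in $F$. Let $U,V\subset[n]$ be disjoint non-empty sets of equal size with $\min(U\cup V)\in U$. The {\it $U\leftarrow V$ shift} of Daykin \cite{Day} acts on a family $\ff$ as follows. Each member $F$ with $F\cap(U\cup V)=V$ is moved to $(F\setminus V)\cup U$, unless that set already belongs to $\ff$. All other members stay.

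We always apply a shift to both families of a pair $(\aaa,\bb)$. The shift is {\it active} if it changes at least one of them, and it is {\it inside} a set $Y$ if $U\cup V\subset Y$. An active shift is {\it minimal} if there is no active shift inside a proper subset of $U\cup V$. Thus, if some shift inside $Y$ is active, then there is a minimal active shift inside $Y$. The {\it rank} of $(\aaa,\bb)$ is the sum of the lexicographic positions of all members of the two families. An active shift preserves both sizes and lowers the rank.

\begin{obs}\label{obslex}
If no shift inside $Y$ is active, then for every $R\subset[n]\setminus Y$ the family $\{F\subset Y:F\cup R\in\aaa\}$ is an initial segment of the lexicographic order on the subsets of $Y$ of the relevant size.
\end{obs}

Indeed, if this family contained $G$ and missed an earlier set $F$, then the $(F\setminus G)\leftarrow(G\setminus F)$ shift would be active.

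The following lemma is due to Daykin \cite{Day}. Its cross-intersecting form and the argument below are from \cite{FK}.

\begin{lem}\label{lemday}
A minimal active shift takes a cross-intersecting pair to a cross-intersecting pair.
\end{lem}
\begin{proof}
Suppose that the $U\leftarrow V$ shift of $(\aaa,\bb)$ produces disjoint sets $A$ and $B$, one in each family. New sets contain $U$, so exactly one of the two is new, say $A$. Then $A_0:=(A\setminus U)\cup V\in\aaa$, while $B\in\bb$ avoids $U$ and was not moved. The set $V':=B\cap V=B\cap A_0$ is non-empty. Let $U'$ consist of the $|V'|$ smallest elements of $U$. Then $B_0:=(B\setminus V')\cup U'$ belongs to $\bb$: if $V'=V$, because $B$ was not moved, and otherwise because the $U'\leftarrow V'$ shift is not active. But $A_0\cap B_0=\emptyset$, a contradiction.
\end{proof}

\section{Finding the centre. Proof of Theorem~\ref{thmmain}}\label{secmain}

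Fix $n,a,b,u,v$, and note that $a,b\ge3$. By symmetry we may assume that $a\le b$. Put $\alpha:=\binom{n-u-1}{n-a-1}$ and $\beta:=\binom{n-v-1}{n-b-1}$. The restrictions on $u$ and $v$ give
\begin{equation}\label{eqab}
0<\alpha\le\binom{n-4}{a-3},\qquad 0<\beta\le\binom{n-4}{b-3}.
\end{equation}
Call a pair $(\aaa,\bb)$ {\it large} if it satisfies the hypotheses of Theorem~\ref{thmmain}. Call $c\in[n]$ a {\it centre} of the pair if $|\aaa(\bar c)|<\alpha$ and $|\bb(\bar c)|<\beta$.

\begin{lem}\label{lemcentre}
Let $(\aaa,\bb)$ be a large pair and let $c\in[n]$.
\begin{itemize}
\item[(i)] If $|\aaa(\bar c)|<\alpha$ or $|\bb(\bar c)|<\beta$, then $c$ is a centre.
\item[(ii)] If $|\aaa(\bar c)|\le\binom{n-3}{a-2}$ and $|\bb(\bar c)|\le\binom{n-3}{b-2}$, then $c$ is a centre.
\item[(iii)] If $c$ is a centre, then $|\aaa(\bar i\bar j)|>\alpha$ for all distinct $i,j\in[n]\setminus\{c\}$.
\end{itemize}
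\end{lem}
\begin{proof}
Put $s:=|\aaa(\bar c)|$, $t:=|\bb(\bar c)|$ and $\varphi:=\varphi_{n-a-1,b-1}$, so that $\varphi(\alpha)=\binom{n-u-1}{b-1}$. The assumption $a\le b$ is used only in (iii).

(i) Suppose that $s\ge\alpha$. Take the complements in $[n]\setminus\{c\}$ of the members of $\aaa(\bar c)$. None of them contains a member of $\bb(c)$, so Theorem~\ref{thmkk} gives $|\bb|-t=|\bb(c)|\le\binom{n-1}{b-1}-\varphi(s)$. Together with \eqref{eqB}, this yields
\begin{equation}\label{eqkey}
t-\beta\ge\varphi(s)-\varphi(\alpha),
\end{equation}
with strict inequality if \eqref{eqB} is strict. In particular $t\ge\beta$. Symmetrically, $t\ge\beta$ implies $s\ge\alpha$.

(ii) If $c$ is not a centre, then $s\ge\alpha$ and $t\ge\beta$ by (i). At the points $\binom{n-4}{a-3}$ and $\binom{n-3}{a-2}$ the function $\varphi$ takes the values $\binom{n-4}{b-1}$ and $\binom{n-3}{b-1}$, so the chord between these points has slope $\binom{n-4}{b-2}/\binom{n-4}{a-2}$. Moving the endpoints of a chord of a concave function to the left cannot decrease its slope. Since $\alpha\le\binom{n-4}{a-3}$ and $s\le\binom{n-3}{a-2}$, inequality \eqref{eqkey} therefore gives
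$$\frac{t-\beta}{\binom{n-4}{b-2}}\ge\frac{s-\alpha}{\binom{n-4}{a-2}},$$
strictly if \eqref{eqB} is strict. Exchanging the roles of the families gives the reverse inequality, strictly if \eqref{eqA} is strict. This is a contradiction.

(iii) By \eqref{eqA} and $s<\alpha$, fewer than $\binom{n-v-1}{a-1}\le\binom{n-4}{a-1}$ of the $a$-sets containing $c$ are missing from $\aaa$. There are $\binom{n-3}{a-1}$ sets of size $a$ that contain $c$ and avoid $i,j$. Using $n\ge2a$ and \eqref{eqab}, we get
\[|\aaa(\bar i\bar j)|>\binom{n-3}{a-1}-\binom{n-4}{a-1}=\binom{n-4}{a-2}\ge\binom{n-4}{a-3}\ge\alpha.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
It suffices to show that every large pair has a centre $c$. This gives both bounds on diversity. Moreover, each $i\ne c$ then satisfies $|\aaa(\bar i)|>\alpha$ by Lemma~\ref{lemcentre}(iii), and hence $|\bb(\bar i)|\ge\beta$ by Lemma~\ref{lemcentre}(i). So $c$ is the only element of largest degree in either family.

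Suppose that some large pair has no centre, and choose such a pair $(\aaa,\bb)$ of least rank. By Lemma~\ref{lemday},
\begin{equation}\label{eqstar}
\text{every minimal active shift turns $(\aaa,\bb)$ into a large pair with a centre.}
\end{equation}
If no shift is active, then $\aaa$ is a lexicographic initial segment. Then either $\aaa(\bar1)=\emptyset$, or $\aaa$ includes all $a$-sets containing $1$, which forces $\bb(\bar1)=\emptyset$. In both cases $1$ is a centre by Lemma~\ref{lemcentre}(i). Hence there is a minimal active shift $U\leftarrow V$. Let $(\aaa',\bb')$ be the pair it produces, and let $c$ be a centre of that pair.

\smallskip
{\sc Case 1: $|U|\ge2$.} Every moved set contains $V$ and avoids $U$, so at most $\binom{n-4}{a-2}$ members of $\aaa$ are moved. By \eqref{eqab},
$$|\aaa(\bar c)|<\alpha+\binom{n-4}{a-2}\le\binom{n-3}{a-2},$$
and likewise $|\bb(\bar c)|<\binom{n-3}{b-2}$. By Lemma~\ref{lemcentre}(ii), $c$ is a centre of $(\aaa,\bb)$, a contradiction.

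\smallskip
{\sc Case 2: $U=\{i\}$, $V=\{j\}$.} Only the degree of $i$ can grow, so $c=i$ and
\begin{equation}\label{eqij}
|\aaa(\bar i\bar j)|+|\aaa(i\bar j)\cap\aaa(\bar ij)|=|\aaa'(\bar i)|<\alpha.
\end{equation}
We claim that no shift inside $[n]\setminus\{i,j\}$ is active for $(\aaa,\bb)$. Otherwise, apply a minimal one to $(\aaa,\bb)$. The degrees of $i$ and $j$ do not change, so neither becomes a centre. The number $|\aaa(\bar i\bar j)|<\alpha$ does not change either, so by Lemma~\ref{lemcentre}(iii) no other element becomes a centre. This contradicts \eqref{eqstar} and proves the claim.

By Observation~\ref{obslex}, $\aaa(i\bar j)$ and $\aaa(\bar ij)$ are initial segments of the same order, so one contains the other. The left-hand side of \eqref{eqij} therefore equals $\min\{|\aaa(\bar i)|,|\aaa(\bar j)|\}$. By Lemma~\ref{lemcentre}(i), one of $i,j$ is a centre of $(\aaa,\bb)$, a contradiction.
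\end{proof}

\section{Reducing the ground set: proof of Theorem~\ref{thmshadow}}\label{seckk}

Fix $n,k,y$. Let $N$ be the least integer for which some $\ff\subset\binom{[N]}k$ is a counterexample for some admissible $x$. Put $\alpha:=\binom x{k-1}$. Since $\gamma_{KK}(\ff,n)\ge\alpha>0$, we have $N\ge n+1$. The families
$$\aaa:=\{[N]\setminus F:F\in\ff\},\qquad\bb:=\binom{[N]}{k-1}\setminus\partial\ff$$
are cross-intersecting, and $|\aaa(\bar i)|$ is the degree of $i$ in $\ff$.

\smallskip
{\sc Step 1.} {\it In any counterexample on $[N]$ for this $x$, all degrees are at least $\alpha$.}
Suppose that $i$ has degree $d<\alpha$, and write $\alpha-d=\binom{x'}{k-1}$ with $k-2<x'\le x$. Deleting the sets containing $i$ lowers the size by $d$, lowers $\gamma_{KK}$ by at most $d$, and lowers the size of the shadow by at least $|\partial(\ff(i))|$. If $d>0$, then Theorem~\ref{thmkk} and the concavity of $\varphi:=\varphi_{k-1,k-2}$ give
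$$|\partial(\ff(i))|\ge\varphi(d)-\varphi(0)\ge\varphi(\alpha)-\varphi(\alpha-d)=\binom x{k-2}-\binom{x'}{k-2},$$
and for $d=0$ this is trivial. So $\ff(\bar i)$ is a counterexample for $x'$ on $N-1$ points, contrary to the choice of $N$.

\smallskip
{\sc Step 2.} {\it $N=n+1$.}
Suppose that $N\ge n+2$. Let a minimal active shift $U\leftarrow V$ turn $(\aaa,\bb)$ into $(\aaa',\bb')$, and let $\ff'$ consist of the complements of the members of $\aaa'$. Then $|\ff'|=|\ff|$, and $|\partial\ff'|\le\binom N{k-1}-|\bb'|=|\partial\ff|$ by Lemma~\ref{lemday}.

We claim that $|\aaa'(\bar i)|\ge\alpha$ for all $i\ne\min U$. For $i\notin U$ this follows from Step~1. Let $i\in U\setminus\{\min U\}$ and fix $j\in V$. If $A\in\aaa$ is moved, then $(A\setminus\{j\})\cup\{i\}\notin\aaa$, since otherwise the $(U\setminus\{i\})\leftarrow(V\setminus\{j\})$ shift would be active. Also, the shift inside $\{i,j\}$ is not active, so $\aaa(i\bar j)$ and $\aaa(\bar ij)$ are nested. These two facts give
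$$|\aaa'(\bar i)|\ge|\aaa(\bar i\bar j)|+|\aaa(i\bar j)\cap\aaa(\bar ij)|=\min\{|\aaa(\bar i)|,|\aaa(\bar j)|\}\ge\alpha.$$

Thus at least $n+1$ elements have degree at least $\alpha$ in $\ff'$. Every $n$-set misses one of them, so $\gamma_{KK}(\ff',n)\ge\alpha$ and $\ff'$ is again a counterexample. Replacing $\ff$ by $\ff'$ either makes the shadow smaller, or keeps its size and lowers the rank of $(\aaa,\bb)$. After finitely many replacements no shift is active, and $\aaa$ is a lexicographic initial segment. By Step~1, $\aaa(\bar1)\ne\emptyset$, so $\aaa$ includes all $(N-k)$-sets containing $1$. Then $\ff$ includes all $k$-subsets of $[N]\setminus\{1\}$, and $|\partial\ff|\ge\binom{n+1}{k-1}=\binom n{k-1}+\binom n{k-2}$. This implies \eqref{eqshadow}, a contradiction.

\smallskip
{\sc Step 3.} {\it There is no counterexample with $N=n+1$.}
The failure of \eqref{eqshadow} means that
$$|\bb|>\binom n{k-2}-\binom x{k-2}+\binom y{n-k+1}.$$
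Let $k\ge4$. If $y=n-k$, then a small increase of $y$ keeps $\ff$ a counterexample, so we may assume that $y>n-k$. Theorem~\ref{thmmain} now applies on the ground set $[n+1]$ with $a=n+1-k$, $b=k-1$, $u=n-x$ and $v=n-y$. It gives $\gamma(\aaa)<\alpha$, contradicting Step~1.

If $k=3$, then $y=n-3$, and $\bb$ is a graph with more than $n-x$ edges, none of which lies in a member of $\ff$. Put $r:=\lceil x\rceil-1$, so that $\binom r2<\alpha$, and choose $e:=n-r\ge4$ of these edges. If they have a common vertex, then its degree in $\ff$ is at most $\binom r2$, contradicting Step~1. Otherwise two of them are disjoint, and by inclusion--exclusion at least $e(n-1)-\binom e2+1$ triples contain a chosen edge. Hence
$$|\ff|\le\binom{n+1}3-e(n-1)+\binom e2-1=\binom n3-1+\binom r2<\binom n3-1+\alpha,$$
contrary to the hypothesis on $|\ff|$. \qed

\end{document}
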